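\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{cite}

\begin{document}

\title{How much matter does the Hubble diagram allow?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

One integral of the diagram gives the exact answer.

By integrating the focusing equation for light once, we find that at every redshift
\[
4\pi G\,\bar n\left[(1+z)\,d_L^2(z)-5\int_0^z d_L^2(z')\,dz'\right]\le 1 .
\]
Here $\bar n$ is a weighted mean of $\rho_{\rm matter}/(1+z)^3$ over the past light cone, i.e.\ today's matter density if the universe is homogeneous. We use Einstein gravity and the null energy condition, but {\it no symmetry of spacetime}, no curvature prior, no expansion rates and no derivatives of the data. The limit cannot be improved for any Hubble diagram whose angular diameter distance has a single nondegenerate maximum. At that maximum it is an {\it equality} for every $\Lambda$CDM model, flat or curved. The curvature-independent limit of Semiz and \c Caml\i bel, in contrast, always exceeds the true density in these models if $\Lambda>0$.

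If homogeneity is assumed, we also obtain curvature-independent lower limits on dark energy and, for a bounded equation of state, on matter. For dark energy that is only required to have non-negative density, we derive an upper limit in closed form from just two distances. As an illustration, published DESI distances give $0.175\pm0.016$ and $0.165\pm0.007$ for the two upper limits on $\Omega_m h^2$.

\end{abstract}

\section{Introduction}

Type Ia supernovae established the luminosity distance $d_L(z)$ as a probe of the content of the universe~\cite{riess,perlmutter}. The density parameters quoted from such data belong to a model, however. If dark energy is left completely free, any part of the matter can be relabeled as dark energy without changing a single distance~\cite{kunz}. What one can hope for without a model is a {\it limit} on the matter density, and it is natural to ask for the best one.

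Let us set $c=1$ and $u=1+z$. In an FRW universe with curvature $\kappa=k/a_0^2$, the distances are given by
\begin{equation}
D\equiv\frac{d_L}{u}=S(\chi),\qquad \chi=\int_0^z\frac{dz'}{H},\qquad S(x)=\frac{\sin(\sqrt\kappa\,x)}{\sqrt\kappa},
\label{frw}
\end{equation}
with the usual continuation to $\kappa\le0$. A given $d_L(z)$ therefore implies a different density history for each $\kappa$. Semiz and \c Caml\i bel~\cite{SC} noticed that all these histories cross at one redshift $z_*$. If every component has non-negative density, the present matter density $\rho_0$ then obeys
\begin{equation}
\rho_0\le\rho_S\equiv\frac{3}{8\pi G}\,\frac{1+z_*}{d_L^2(z_*)} .
\label{old}
\end{equation}
From fits to supernova and gamma-ray burst data they found $\Omega_m\le0.50\pm0.04$. The point $z_*$ is the maximum, or {\it turnover}, of the angular diameter distance $d_A=d_L/u^2$. That the turnover measures the total enclosed mass, even in spherical inhomogeneous models, was shown by Hellaby~\cite{hellaby} (see also~\cite{araujo}), and has recently been applied to DESI and Pantheon+ data~\cite{cadoni}.

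The limit (\ref{old}) has three weaknesses. First, it counts all the dark energy present at $z_*$ as matter, so perfect data do not bring it down to the true value. Second, one must locate $z_*$, that is, differentiate the data where they are sparse, and an overestimate of $z_*$ makes the limit too strong. Third, it rests on the cosmological principle.

Later work removes one weakness or another at a price. The update~\cite{CSF} gave up the crossing point and quoted limits for three assumed curvatures. Bounds and diagnostics based on the null energy condition~\cite{sen,om,lewis} can be saturated by $\Lambda$CDM, but they use an FRW model of given curvature. There is also a redshift at which the reconstructed equation of state is insensitive to curvature~\cite{CCB}, but using it takes two derivatives of the data. Koksbang and Heinesen~\cite{KH1,KH2} gave a density estimator valid in general spacetimes. It requires $d_A$ and its first two derivatives, together with the line-of-sight expansion rate and its derivative.

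In this work, we remove all three weaknesses at once. The focusing equation has a first integral in which the affine parameter, and with it the unknown expansion rate, no longer appears. This gives a limit on the matter density that is linear in $d_L^2$, holds at every redshift in spacetimes without symmetry, and is saturated by $\Lambda$CDM. We then prove that no better limit exists under these assumptions.

The ingredients have a history. In spherical dust models the focusing equation has long been used to construct a spacetime from $d_L(z)$ and a {\it given} density~\cite{MHE,kolb,CBK,dunsby}, and the equality case of our limit is the condition for such a construction to pass regularly through the turnover. Starobinsky~\cite{starobinsky} used a similar first integral of the growth equation to express $\Omega_m$ through the density contrast. What is new here, as far as we know, is the resulting limit from $d_L(z)$ {\it alone}, its validity without symmetry, and its optimality.

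We finally return to FRW models. There we obtain lower limits as well, and we replace (\ref{old}), under its own assumptions, by a formula that needs only two measured distances. The other subject of~\cite{SC}, the redshift of transition to acceleration, is not treated here.

\section{A sum rule for the luminosity distance}

\subsection{Assumptions} \label{sect:assume}

In this section the spacetime has no symmetry. We assume the following.
\begin{itemize}
\item[(i)] Einstein's equations hold with $T_{ab}=\rho\,U_aU_b+T^X_{ab}$, where $\rho\ge0$ is the matter density. Everything else, including radiation and a cosmological constant, is put in $T^X_{ab}$. This obeys the null energy condition (NEC), $T^X_{ab}k^ak^b\ge0$ for null $k^a$.
\item[(ii)] The observer and the sources move with the matter. Light follows null geodesics and photons are conserved, so that $d_L=u^2d_A$~\cite{etherington}.
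\item[(iii)] The rays we use have no caustic between the observer and the most distant source.
\end{itemize}
For a perfect fluid of positive density, the NEC says $w\ge-1$. It replaces the positivity assumption behind (\ref{old}), to which we return in Sect.~\ref{sect:two}.

\subsection{Integrating the focusing equation}

Follow one ray into the past with affine parameter $\lambda$, normalized so that its tangent satisfies $|k^aU_a|=u$. Write $R=d_A$, and let a prime denote $d/d\lambda$. Sachs' focusing equation~\cite{sachs,SEF} states that $R''=-(\frac12{\rm Ric}_{ab}k^ak^b+|\sigma|^2)R$, with $R(0)=0$ and $R'(0)=1$, where $\sigma$ is the shear of the beam. By (i) it becomes
\begin{equation}
R''=-\left(4\pi G\,n\,u^5+F\right)R,\qquad F\equiv4\pi G\,T^X_{ab}k^ak^b+|\sigma|^2\ge0 ,
\label{sachs}
\end{equation}
where $n\equiv\rho/u^3$. In an FRW model with conserved matter, $n$ is the constant $\rho_0$.

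Eq.(\ref{sachs}) cannot be compared with a Hubble diagram as it stands, since $\lambda$ is not observed. But let us multiply it by $2R'$ and integrate:
\begin{equation}
1-R'^2=\int_0^\lambda\left(4\pi G\,n+\frac{F}{u^5}\right)dJ,\qquad J(\lambda)\equiv\int_0^\lambda u^5\,d(R^2).
\label{first}
\end{equation}
The quantity $J$ involves only redshifts and distances. Since $u^5R^2=u\,d_L^2$ and $u^4R^2=d_L^2$, integration by parts gives
\begin{equation}
J(z)=(1+z)\,d_L^2(z)-5\int_0^z d_L^2(z')\,dz' .
\label{J}
\end{equation}
If $z$ is not monotonic along the ray, the last term is to be read as a line integral.

By (iii), $R>0$ for $\lambda>0$, so (\ref{sachs}) shows that $R'$ never increases. Let $\lambda_m$ be the first zero of $R'$, or the end of the ray if there is none. Then $dJ=2u^5RR'\,d\lambda$ is positive for $0<\lambda<\lambda_m$ and non-positive afterwards. Hence $J_m\equiv J(\lambda_m)$ is positive and is the largest value of $J$ on the ray, and
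\begin{equation}
\bar n\equiv\frac1{J_m}\int_0^{\lambda_m}n\,dJ
\label{nbar}
\end{equation}
is a true average of $n$. Its weight is determined by the Hubble diagram itself. Evaluating (\ref{first}) at $\lambda_m$, we get
\begin{equation}
4\pi G\,\bar n\,J_m=1-R'(\lambda_m)^2-\int_0^{\lambda_m}\frac{F}{u^5}\,dJ .
\label{sumrule}
\end{equation}
Both subtracted terms are non-negative. This proves our main result: {\it under assumptions (i)--(iii), at every redshift on the ray,}
\begin{equation}
\boxed{\;4\pi G\,\bar n\left[(1+z)\,d_L^2(z)-5\int_0^z d_L^2(z')\,dz'\right]\le1 .\;}
\label{main}
\end{equation}
{\it Equality holds at the turnover if and only if $\sigma$ and $T^X_{ab}k^ak^b$ vanish up to that point.} With $\Omega_mH_0^2\equiv8\pi G\bar n/3$, the limit reads $\Omega_mH_0^2\le2/[3J(z)]$ wherever $J(z)>0$.

Note that $z$ may lie before or beyond the turnover. A poor choice weakens the limit but cannot invalidate it.

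The Einstein--de Sitter model provides a check. With $H_0=1$ it has $d_L=2(u-\sqrt u)$ and $u_*=9/4$. The two terms in (\ref{J}) are then $81/16$ and $211/48$, and their difference is $2/3$, as required for $\Omega_m=1$.

\subsection{From one ray to a data set} \label{sect:data}

From now on we take $z$ to increase along the rays. A survey averages over directions; let $\langle\cdot\rangle$ denote any such average with non-negative weights. Each ray satisfies $4\pi G\bar nJ_m\le1$ and $J(z)\le J_m$. Hence, wherever $\langle J(z)\rangle>0$,
\begin{equation}
\frac{\langle\bar nJ_m\rangle}{\langle J_m\rangle}\le\frac{1}{4\pi G\,\langle J(z)\rangle} .
\label{sky}
\end{equation}
The left side is the mean of $n$ over the surveyed part of the light cone, with weight $dJ$. Because (\ref{J}) is linear in $d_L^2$, the right side is found by simply replacing $d_L^2$ with $\langle d_L^2\rangle$. In the same way, $J(z)$ may be averaged over any window in $z$ to reduce noise.

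Now suppose that distances $d_i=d_L(z_i)$ are known only at $0=z_0<z_1<\dots<z_N$. We have $J_m=\int u^5\,[d(R^2)]_+$, where $[x]_+=\max(x,0)$. So, with no interpolation at all,
\begin{equation}
J_m\ge\sum_{i=1}^N u_{i-1}^5\left[R_i^2-R_{i-1}^2\right]_+ .
\label{riemann}
\end{equation}
The right side converges to $J_m$ as the sampling becomes dense. For sparse data one does much better if $d_L(z)$ is convex up to $z_N$.\footnote{In an FRW model, $u'=u^2H$ and (\ref{sachs}) give $d^2d_L/dz^2=(1-q)R'/(uH)+R\,[2-4\pi G(\rho+p)_{\rm tot}/H^2]$, with $q$ the deceleration parameter. So $d_L$ is convex up to the turnover if $q\le1$ and $(\rho+p)_{\rm tot}$ is at most $4/3$ of the critical density of the epoch.} Chords then overestimate the integral in (\ref{J}), and
\begin{equation}
J_m\ge\hat J\equiv u_Nd_N^2-\frac53\sum_{i=1}^N(z_i-z_{i-1})\left(d_{i-1}^2+d_{i-1}d_i+d_i^2\right).
\label{chord}
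\end{equation}

\section{Can the limit be improved?} \label{sect:opt}

To answer this, we take an arbitrary Hubble diagram and build a spacetime that produces it and saturates (\ref{main}). The spacetime will be a Lema\^\i tre--Tolman--Bondi model, following the idea of~\cite{MHE}. We give the construction in full, in variables that stay regular at the turnover.

\subsection{Quantities on the light cone}

Let $R(z)=d_L/u^2$ be smooth on $[0,Z]$, with $R(0)=0$ and $R>0$ elsewhere. Let $dR/dz$ be positive on $[0,z_*)$ and negative on $(z_*,Z]$, with $d^2R/dz^2<0$ at $z_*$. Put $J_*=J(z_*)$, and choose {\it any} cosmological constant $\Lambda$.

Since $dJ/dz=2u^5R\,dR/dz$, the function $J_*-J$ is positive except for a nondegenerate double zero at $z_*$. Hence
\begin{equation}
v\equiv{\rm sign}(z_*-z)\sqrt{1-J/J_*}
\end{equation}
is smooth and has a simple zero there, and $v^{-1}dR/dz$ is smooth and positive. We can therefore use $r=\int_0^zv^{-1}(dR/dz)\,dz$ as the independent variable. In this section a prime means $d/dr$. We have $R'=v$, and differentiating $v^2=1-J/J_*$ gives
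\begin{equation}
v'=-\varrho\,u^2R,\qquad \varrho\equiv u^3/J_* .
\label{vprime}
\end{equation}
Next we define
\begin{align}
&\psi=r-\int_0^r(\varrho+\Lambda)R^2\,dr, && 2m=R-\psi v-\tfrac13\Lambda R^3, \nonumber\\
&W=\frac12\left(\frac{u\psi}{R}+\frac vu\right), && V=\frac12\left(\frac{u\psi}{R}-\frac vu\right),
\label{defs}
\end{align}
together with $\mu=\varrho\,uR^2$ and $g(y)=m/y^2-\Lambda y/3$. These satisfy
\begin{equation}
u(W-V)=v,\qquad W^2-V^2=\frac{\psi v}{R}=1-\frac{2m}{R}-\frac{\Lambda R^2}{3}.
\label{alg}
\end{equation}
Differentiating (\ref{defs}), and using (\ref{vprime}) and (\ref{alg}), we also find
\begin{equation}
m'=\mu W,\qquad V'=\frac{u'}{u}W+u\,g(R),\qquad W'=\frac{u'}{u}V+u\,g(R)-\frac{\mu}{R}.
\label{diff}
\end{equation}

\subsection{The spacetime}

Consider the metric $ds^2=-dt^2+X^2dr^2+Y^2d\Omega^2$, and the curve $t=T(r)\equiv-\int_0^ru\,dr$. For each $r$ we define $Y$ and $X$ near this curve by the ordinary differential equations
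\begin{equation}
\ddot Y=-g(Y),\qquad \ddot X=-g_Y(Y)\,X-\frac{\mu}{Y^2},
\label{odes}
\end{equation}
where $g_Y=-2m/Y^3-\Lambda/3$. The initial values at $t=T(r)$ are $Y=R$, $\dot Y=V$, $X=u$ and $\dot X=u'/u$. Three identities follow.

First, (\ref{alg}) fixes the energy integral of the $Y$ equation:
\begin{equation}
\dot Y^2+1-W^2=\frac{2m}{Y}+\frac{\Lambda Y^2}{3}.
\label{id1}
\end{equation}

Second, let $E=\partial_rY-WX$. By (\ref{odes}) and $m'=\mu W$, it obeys $\ddot E=-g_YE$. Differentiating $Y=R$ and $\dot Y=V$ along the curve gives $\partial_rY=v+uV=uW$ and $\partial_r\dot Y=V'-ug=Wu'/u$. So $E=\dot E=0$ on the curve, and everywhere
\begin{equation}
\partial_rY=WX .
\label{id2}
\end{equation}

Third, the combination $\dot X\dot Y+gX-\mu/Y-W'$ has zero time derivative by (\ref{odes}), and vanishes on the curve by (\ref{diff}). Hence
\begin{equation}
\dot X\dot Y-W'=\frac{\mu}{Y}-g(Y)\,X .
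\label{id3}
\end{equation}

For this metric, Einstein's equations with comoving dust and $\Lambda$ require that $\partial_rY/X$ be independent of $t$, which is (\ref{id2}), and that
\begin{align}
\frac{2\ddot Y}{Y}+\frac{\dot Y^2+1-W^2}{Y^2}&=\Lambda, \nonumber\\
\frac{\dot Y^2+1-W^2}{Y^2}+2\,\frac{\dot X\dot Y-W'}{XY}&=8\pi G\rho+\Lambda, \\
\frac{\ddot X}{X}+\frac{\ddot Y}{Y}+\frac{\dot X\dot Y-W'}{XY}&=\Lambda . \nonumber
\end{align}
Substituting (\ref{odes}), (\ref{id1}) and (\ref{id3}), we see that all three hold with $4\pi G\rho=\mu/(XY^2)$.

The curve is a radial null ray, since $T'=-X$ on it. The redshift along it obeys $d\ln(1+z)/dr=\dot X=u'/u$, and the angular diameter distance is $Y=R$. So the central observer sees the prescribed Hubble diagram. On the curve, $4\pi G\rho=\varrho=u^3/J_*$.

We conclude that {\it for every such Hubble diagram and every $\Lambda$, there is a dust solution in a neighborhood of the past light cone which produces that diagram and has $n=1/(4\pi GJ_*)$ at every point of the cone.} No smaller upper limit can therefore follow from (i)--(iii). The same holds if the data stop at some $Z$ before the turnover: we can continue the diagram so that it turns over just beyond $Z$, making $J_*$ as close to $J(Z)$ as we like.

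Since $\Lambda$ was arbitrary, the construction also contains the known fact~\cite{MHE,kolb,CBK} that the Hubble diagram does not constrain dark energy once homogeneity is dropped. The limit on matter survives this step, and the limit on dark energy does not.

\subsection{The center}

As $r\to0$ we have $R=r+O(r^3)$, $\psi=r+O(r^3)$, $W=1+O(r^2)$, $V=O(r)$, $\mu=O(r^2)$ and $m=O(r^3)$. The equations for $Y/r$ and $X$ are thus regular down to $r=0$, and (\ref{id2}) gives $X=Y/r$ there. So the center has finite density and no conical defect. It may have the mild cusp common to such models~\cite{VFW}. This does not affect (\ref{main}), which uses only $R(0)=0$ and $R'(0)=1$.

The cusp can be removed by changing the diagram on an arbitrarily short interval $z<\epsilon$. Take the FRW model with the same $H_0$ and $\Lambda$ and a trial density $\rho_0$. Its diagram differs from ours by $O(z^2)$. Use it for $z<\epsilon/2$, and join it to ours with a smooth cutoff. For small $\epsilon$ the new diagram meets our conditions, and $J_*$ changes by $O(\epsilon^4)$, continuously and locally uniformly in $\rho_0$. By the intermediate value theorem we can choose $\rho_0$ so that $4\pi G\rho_0J_*=1$.

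For $z<\epsilon/2$ the construction now returns that FRW model. Indeed, the model has the same $v$ and $r$ by (\ref{first}). It also satisfies (\ref{alg}) and (\ref{diff}) with $\psi=R(W+V)/u$, and these imply $\psi'=1-(\varrho+\Lambda)R^2$, as in (\ref{defs}). The resulting solution is smooth everywhere, and its density tends to the limiting value as $\epsilon\to0$.

\section{Inferences in FRW models about the content of the universe}

\subsection{Matter and dark energy, for any curvature}

We now assume an expanding FRW universe with conserved matter. Then $n=\rho_0$, $\sigma=0$ and $F=4\pi G(\rho_X+p_X)u^2$. At the turnover, (\ref{sumrule}) becomes the identity
\begin{equation}
\rho_J\equiv\frac1{4\pi GJ_*}=\rho_0+\overline{(\rho_X+p_X)/u^3},
\label{rhoJ}
\end{equation}
where the bar is the average (\ref{nbar}).

To compare this with (\ref{old}), let $C=dS/dx$, so that $C^2+\kappa S^2=1$. From $R=D/u$ and $u'=u^2H$ we get $R'=uC(\chi)-HD$. When this vanishes, $(H^2+\kappa u^2)R^2=1$, and the Friedmann equation gives
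\begin{equation}
\rho_S=\rho_0+\rho_X(z_*)/u_*^3 .
\label{rhoS}
\end{equation}
Both $\rho_J$ and $\rho_S$ are computed from $d_L(z)$ alone, and neither identity contains $\kappa$. The excess of the old limit is the {\it density} of dark energy. The excess of the new one is its {\it density plus pressure}, which vanishes for a cosmological constant. In particular, every $\Lambda$CDM model with a turnover, flat or not, satisfies
\begin{equation}
\Omega_mH_0^2=\frac{2}{3J_*},\qquad \frac\Lambda3=\frac1{d_A^2(z_*)}-\frac{2u_*^3}{3J_*}.
\end{equation}

Take for example the flat model with $\Omega_m=0.3$, for which $z_*\approx1.6$. With perfect data, (\ref{old}) gives $\Omega_m\le0.34$, while (\ref{main}) gives $\Omega_m\le0.30$. Misplacing $z_*$ by $0.1$ shifts the old limit by about $12\%$, in either direction. It shifts the new one by about $2\%$, always upward, because $J/J_*=1-R'^2$ is stationary at $z_*$.

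The two identities together also give lower limits. The NEC implies $\rho_0\le\rho_J$, and so
\begin{equation}
\rho_X(z_*)\ge u_*^3\,(\rho_S-\rho_J),
\label{DE}
\end{equation}
with equality for a cosmological constant. This limit refers to the epoch $z_*$ rather than to the present. Unlike the dark energy limits of~\cite{SC,CSF}, it needs no assumed range for the curvature.

Suppose further that $\rho_X\ge0$ and $-1\le w\le-1+\eta$. Energy conservation makes $\rho_X$ non-decreasing in $z$, so $\rho_X+p_X\le\eta\,\rho_X(z_*)$ for $z\le z_*$. Then (\ref{rhoJ}) and (\ref{rhoS}) give
\begin{equation}
\rho_J-\rho_0\le\eta\beta\,(\rho_S-\rho_0),\qquad \beta\equiv\overline{(u_*/u)^3},
\end{equation}
where $\beta$ too is determined by the diagram. If $\eta\beta<1$, we can solve for $\rho_0$:
\begin{equation}
\rho_J-\frac{\eta\beta}{1-\eta\beta}\,(\rho_S-\rho_J)\le\rho_0\le\rho_J .
\label{twosided}
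\end{equation}
The diagram of our example has $\beta\approx3.3$. Thus any FRW model that produces it with $-1\le w(z)\le-0.9$ has $0.28\le\Omega_m\le0.30$, whatever its curvature.

\subsection{What if dark energy is phantom?} \label{sect:two}

Then the NEC fails and (\ref{main}) is not available. We therefore go back to the assumptions of~\cite{SC}: an FRW universe with $\rho_X\ge0$ and otherwise arbitrary dark energy. Writing $M=\Omega_mH_0^2>0$, this means
\begin{equation}
H^2\ge Mu^3-\kappa u^2 .
\label{pos}
\end{equation}
We will show that two distances suffice to limit $M$, without locating $z_*$.

Let $0<z_1<z_2$ and $d_A(z_1)\le d_A(z_2)$. If space is closed, let both sources lie before the antipode. Define
\begin{equation}
\alpha=\frac{u_1+u_2}{2\sqrt{u_1u_2}},\qquad \delta=\frac{D_1+D_2}{2\sqrt{D_1D_2}},\qquad N=\frac{2}{D_1D_2\sqrt{u_1u_2}},
\end{equation}
and
\begin{equation}
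f(\xi)=\frac{\xi^2(\alpha-\xi)}{\delta^2-\xi^2},\qquad 0<\xi<\delta .
\end{equation}
The condition on $d_A$ says $D_2/D_1\ge u_2/u_1$, i.e.\ $\delta\ge\alpha$. Our tool is the identity
\begin{equation}
S(x-y)^2=S(x)^2+S(y)^2-2S(x)S(y)\,C(x-y),
\label{cos}
\end{equation}
a law of cosines valid for every $\kappa$. We claim that $M\le Nf(\xi)$ for some $\xi$, and distinguish two cases.

{\it Case $\kappa\le Mu_1$.} Put $\Delta=\chi_2-\chi_1$ and $\xi=C(\Delta/2)>0$. Apply (\ref{cos}) to $\chi_2$ and $\chi_1$, using $S(\Delta)=2\xi S(\Delta/2)$ and $C(\Delta)=2\xi^2-1$. The result is
\begin{equation}
S(\Delta/2)^2=D_1D_2\,\frac{\delta^2-\xi^2}{\xi^2},
\label{geom}
\end{equation}
so that $\xi<\delta$.

Next let $s_i=(Mu_i)^{-1/2}=S(\theta_i)$, on the branch with $C(\theta_i)\ge0$. By (\ref{pos}), $\Delta$ is at most its value in Mattig's dust model~\cite{mattig}:
\begin{equation}
\Delta\le\int_{u_1}^{u_2}\frac{du}{\sqrt{Mu^3-\kappa u^2}}=2\int_{s_2}^{s_1}\frac{ds}{\sqrt{1-\kappa s^2}}=2(\theta_1-\theta_2).
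\label{dust}
\end{equation}
Consider $\Phi(x)=S(x)^2-2s_1s_2\,[\alpha-C(x)]$. Since $2s_1s_2\alpha=s_1^2+s_2^2$, eq.(\ref{cos}) gives $\Phi(\theta_1-\theta_2)=0$. Moreover,
\[
d\Phi/dx=2S(x)\,[C(x)-\kappa s_1s_2]\ge0\qquad\mbox{for } 0\le x\le\theta_1-\theta_2 .
\]
This is obvious for $\kappa\le0$. For $\kappa>0$ it follows from $C(x)\ge C(\theta_1-\theta_2)=C(\theta_1)C(\theta_2)+\kappa s_1s_2$. Hence $\Phi(\Delta/2)\le0$ by (\ref{dust}), that is,
\begin{equation}
S(\Delta/2)^2\le\frac{2(\alpha-\xi)}{M\sqrt{u_1u_2}} .
\label{dyn}
\end{equation}
Together with (\ref{geom}), this is $M\le Nf(\xi)$.

{\it Case $\kappa>Mu_1$.} In a closed space $\kappa D_2^2\le1$, so $M<1/(u_1D_2^2)$. Choose $\xi^2=(1+D_1/D_2)/2<1$, and let $b=\sqrt{u_1/u_2}$. Direct substitution gives
\begin{equation}
Nf(\xi)=\frac1{u_1D_2^2}\left[1+\frac{(\xi-b)^2}{1-\xi^2}\right]>M ,
\end{equation}
which completes the proof of the claim.

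It remains to maximize $f$. Its derivative has the sign of $\xi^3-3\delta^2\xi+2\alpha\delta^2$. On $[0,\delta]$ this cubic decreases from $2\alpha\delta^2>0$ to $2\delta^2(\alpha-\delta)\le0$. Its root there is $\xi_*=2\delta\sin\varphi$, where $\sin3\varphi=\alpha/\delta$ and $0<\varphi\le\pi/6$. Eliminating $\alpha$ by means of the cubic, we find $\sup f=\xi_*^3/(2\delta^2)$. Thus, {\it for every curvature and every dark energy of non-negative density,}
\begin{equation}
\boxed{\;\Omega_mH_0^2\le B\equiv\frac{8\,\delta}{D_1D_2\sqrt{u_1u_2}}\;\sin^3\!\left(\frac13\arcsin\frac\alpha\delta\right).\;}
\label{twopoint}
\end{equation}
If the two redshifts close in on $z_*$ while keeping $d_A(z_1)=d_A(z_2)$, then $\alpha=\delta\to1$ and $B\to1/(u_*D_*^2)$. This is (\ref{old}), which is therefore a limiting case of (\ref{twopoint}).

\subsection{When is the two-distance limit attained?} \label{sect:attain}

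Let $\alpha<\delta$ and $\xi_*>b$, and take $M=B$. Define $\ell>0$ by $\ell^2=D_1D_2(\delta^2-\xi_*^2)/\xi_*^2$. Set $\kappa=(1-\xi_*^2)/\ell^2$, and choose $\Delta$ with $S(\Delta/2)=\ell$ and $C(\Delta/2)=\xi_*$. Then (\ref{geom}) holds, and (\ref{dyn}) holds with equality.

We need the converse of (\ref{cos}). Suppose $P,Q,S(y)>0$, $\,Q>PC(y)$ and $S(y)^2=P^2+Q^2-2PQ\,C(y)$. Then the equations $S(x)=P$ and $C(x)=[Q-PC(y)]/S(y)$ are compatible with $C^2+\kappa S^2=1$. Their solution satisfies $S(x+y)=Q$ and $C(x+y)=[QC(y)-P]/S(y)$.

We first apply this to $(P,Q,y)=(D_1,D_2,\Delta)$, which is allowed because $C(\Delta)<2\delta^2-1<D_2/D_1$. It gives $\chi_1$ and $\chi_2=\chi_1+\Delta$ with the measured distances. We then apply it to $(s_2,s_1,\Delta/2)$, which is allowed because $\xi_*<\alpha<s_1/s_2$. It gives $\theta_1-\theta_2=\Delta/2$, with $C(\theta_1)>0$ because $\xi_*>b=s_2/s_1$. So (\ref{dust}) is an equality, and pure dust carries the ray from $z_1$ to $z_2$.

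Finally, a suitable $\rho_X\ge0$ on $[0,z_1)$ produces the value $\chi_1$, provided that
\begin{equation}
\chi_1\le\int_1^{u_1}\frac{du}{\sqrt{[Mu^3-\kappa u^2]_+}} .
\label{fill}
\end{equation}
This is automatic if $\kappa>M$, when the integral is infinite. Hence {\it if $\alpha<\delta$, $\xi_*>b$ and (\ref{fill}) hold, the limit (\ref{twopoint}) is attained} by a model with piecewise continuous $\rho_X$, and is the best that follows from the two distances.

\section{What do present data give?}

To show the size of the limits, we insert the published transverse distances of DESI DR2~\cite{desi}, which measure $D$ in units of the sound horizon $r_d$ (Table~\ref{tab}). No fit is involved, and the arithmetic can be repeated by hand. We treat the errors as independent and propagate them to first order. We take $r_d=147.09$ Mpc~\cite{planck}; both limits scale as $r_d^{-2}$. The results inherit the assumptions of the acoustic-scale measurement.

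\begin{table}[h!]
\caption{\textsf{Distances from~\cite{desi}. The quasar point at $z=1.484$ is left out because of its much larger error.}}
\centering
\begin{tabular}{| c | c | c |}
\hline
$z$ & $D/r_d$ & $d_L/r_d$ \\
\hline
0.510 & $13.588\pm0.167$ & 20.518 \\
0.706 & $17.351\pm0.177$ & 29.601 \\
0.934 & $21.576\pm0.152$ & 41.728 \\
1.321 & $27.601\pm0.318$ & 64.062 \\
2.330 & $38.988\pm0.531$ & 129.830 \\
\hline
\end{tabular}
\label{tab}
\end{table}

The slopes of $d_L$ between successive points increase, which is consistent with convexity. Assuming convexity, the first four points and (\ref{chord}) give $\hat J/r_d^2=9525-7938=1587$, with an error of $146$. Hence
\begin{equation}
\Omega_mh^2\le0.175\pm0.016\qquad\mbox{(NEC, homogeneity not assumed)}.
\end{equation}

For (\ref{twopoint}) we use $z_1=0.934$ and $z_2=2.330$, where $d_A(z_1)<d_A(z_2)$ holds by $3.1$ standard deviations. We find $\alpha=1.03714$, $\delta=1.04408$, $\xi_*=0.9738$ and $B\,r_d^2=3.97\times10^{-4}$. Hence
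\begin{equation}
\Omega_mh^2\le0.165\pm0.007\qquad\mbox{(FRW, $\rho_X\ge0$, any curvature)}.
\end{equation}
Here $b=0.762<\xi_*$, and the extremal model has $\kappa r_d^2=4.11\times10^{-4}>Br_d^2$. By Sect.~\ref{sect:attain}, this limit is optimal for these two distances.

Both numbers are compatible with the value $0.143$ inferred from the microwave background~\cite{planck}. The limit of~\cite{SC} corresponds to $\Omega_mh^2\le0.25\pm0.02$, but much of the difference is due to newer data. Indeed, inserting the Gaussian-process estimate of the turnover from~\cite{cadoni} into (\ref{old}) gives about $0.160$, at the cost of a smoothness prior and a sensitivity to $z_*$. So with these few points, our limits gain in assumptions rather than in numerical value. Sparse sampling and noise still outweigh the gap that (\ref{main}) removes.

\section{Conclusion and Prospects}

We asked how much matter is compatible with a given Hubble diagram, and found the exact answer under Einstein gravity and the NEC. The mean of $\rho/(1+z)^3$ on the light cone, with the weight (\ref{nbar}), is at most the reciprocal of $4\pi G\max_zJ(z)$. For every diagram with a single nondegenerate turnover, some spacetime reaches this value. The limit uses no symmetry and no derivative of the data, and for $\Lambda$CDM it equals the true density, whatever the curvature.

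With homogeneity added, we obtained the curvature-independent lower limits (\ref{DE}) and (\ref{twosided}). For dark energy restricted only by positivity, we replaced the limit at the turnover by the two-distance formula (\ref{twopoint}), and gave explicit conditions under which it is attained.

We have not reanalyzed any supernova catalog. Since $J$ is a difference of large terms, a useful evaluation needs accurate distances at $1.3<z<1.9$, where supernovae are still few. Its linearity in $d_L^2$ will make that evaluation simple when such data arrive. The limit would then become a test. If the matter density on our light cone, determined by other means, were found to exceed it, neither spatial curvature nor inhomogeneity could be the explanation, and one of the three assumptions of Sect.~\ref{sect:assume} would have to be given up.

\begin{thebibliography}{99}

\bibitem{riess} A.~G. Riess et al., Astron. J. {\bf 116} (1998) 1009.
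\bibitem{perlmutter} S. Perlmutter et al., Astrophys. J. {\bf 517} (1999) 565.
\bibitem{kunz} M. Kunz, Phys. Rev. D {\bf 80} (2009) 123001.
\bibitem{SC} \.I. Semiz and A.~K. \c Caml\i bel, {\it What do the cosmological supernova data really tell us?}, arXiv:1505.04043.
\bibitem{hellaby} C. Hellaby, Mon. Not. R. Astron. Soc. {\bf 370} (2006) 239.
\bibitem{araujo} M.~E. Ara\'ujo and W.~R. Stoeger, Mon. Not. R. Astron. Soc. {\bf 394} (2009) 438.
\bibitem{cadoni} M. Cadoni et al., {\it Late-time cosmic acceleration from matter inhomogeneities: constraints from DESI DR2 and SNe Ia}, arXiv:2611.31374.
\bibitem{CSF} A.~K. \c Caml\i bel, \.I. Semiz and M.~A. Feyizo\u glu, {\it Pantheon update on a model-independent analysis of cosmological supernova data}, arXiv:2001.04408.
\bibitem{sen} A.~A. Sen and R.~J. Scherrer, Phys. Lett. B {\bf 659} (2008) 457.
\bibitem{om} V. Sahni, A. Shafieloo and A.~A. Starobinsky, Phys. Rev. D {\bf 78} (2008) 103502.
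\bibitem{lewis} A. Lewis and E. Chamberlain, {\it Understanding acoustic scale observations: the one-sided fight against $\Lambda$}, arXiv:2412.13894.
\bibitem{CCB} C. Clarkson, M. Cort\^es and B. Bassett, JCAP {\bf 08} (2007) 011.
\bibitem{KH1} S.~M. Koksbang and A. Heinesen, Phys. Rev. Lett. {\bf 137} (2026) 091001, arXiv:2604.05836.
\bibitem{KH2} S.~M. Koksbang and A. Heinesen, Phys. Rev. D {\bf 114} (2026) 043549, arXiv:2604.05822.
\bibitem{MHE} N. Mustapha, C. Hellaby and G.~F.~R. Ellis, Mon. Not. R. Astron. Soc. {\bf 292} (1997) 817.
\bibitem{kolb} E.~W. Kolb and C.~R. Lamb, {\it Light-cone observations and cosmological models: implications for inhomogeneous models mimicking dark energy}, arXiv:0911.3852.
\bibitem{CBK} M.-N. C\'el\'erier, K. Bolejko and A. Krasi\'nski, Astron. Astrophys. {\bf 518} (2010) A21, arXiv:0906.0905.
\bibitem{dunsby} P. Dunsby, N. Goheer, B. Osano and J.-P. Uzan, JCAP {\bf 06} (2010) 017, arXiv:1002.2397.
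\bibitem{starobinsky} A.~A. Starobinsky, JETP Lett. {\bf 68} (1998) 757.
\bibitem{etherington} I.~M.~H. Etherington, Phil. Mag. {\bf 15} (1933) 761.
\bibitem{sachs} R.~K. Sachs, Proc. R. Soc. Lond. A {\bf 264} (1961) 309.
\bibitem{SEF} P. Schneider, J. Ehlers and E.~E. Falco, {\it Gravitational Lenses}, Springer (1992).
\bibitem{VFW} R.~A. Vanderveld, \'E.~\'E. Flanagan and I. Wasserman, Phys. Rev. D {\bf 74} (2006) 023506.
\bibitem{mattig} W. Mattig, Astron. Nachr. {\bf 284} (1958) 109.
\bibitem{desi} DESI Collaboration, Phys. Rev. D {\bf 112} (2025) 083515, arXiv:2503.14738.
\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641} (2020) A6.

\end{thebibliography}

\end{document}
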